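\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\setminus}
\newcommand{\mainstatement}{%
There is an absolute constant $\alpha$ such that, with $q(k)=(2k)^{\alpha k}$, every connected graph $\Gamma$ has a succulent system $\cS$ with the following properties:
\begin{enumerate}
\item For every set $K$ of $k\geq 1$ vertices there are at most $q(k)$ displayed cuts, each of size at most $k$, such that any two ends separated by $K$ are separated by one of them. The same holds for any two vertices outside an exceptional set of at most $q(k)$ vertices.
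\item Let $K$ be a smallest cut separating two given ends $e_1,e_2$, and let $\Omega$ be the set of ends which cannot be separated from $e_1$ by fewer than $|K|$ vertices. Then a single displayed cut of size $|K|$ separates every pair of ends in $\Omega$ that $K$ separates.
\item Every automorphism of $\Gamma$ preserves $\cS$.
\end{enumerate}}
\begin{document}
\title{On the structure of vertex cuts of arbitrary size separating the ends of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wilkes showed that the smallest vertex cuts separating ends of a graph are encoded by a succulent, a tree-like arrangement of rings. We remove the restriction on size. Every connected graph carries one automorphism-invariant succulent system of cuts such that, for every $k$, the separating effect of any $k$ vertices is achieved by $2^{O(k\log k)}$ cuts of the system, each of size at most $k$. No bound below $\binom{k}{\lceil k/2\rceil}$ is possible. For the smallest cuts, one cut of the system is enough. On the way we prove an invariant analogue of the approximate cactus theorem of Bourneuf, Carmesin, Kurkofka and Planken, with polynomial instead of exponential error.
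\end{abstract}

\section{Introduction and Definitions}

A graph with several ends can usually be cut apart in a great many ways. One would like a single object, preserved by the symmetries of the graph, from which all these cuts can be read off. When the object is a tree, any group acting on the graph acts on the tree, and this leads to splitting theorems such as that of Stallings; see \cite{DD,DK}.

Cuts of least size are well understood. Dinits, Karzanov and Lomonosov \cite{DKL} encoded the minimum edge cuts of a finite graph by a cactus, and Evangelidou and Papasoglu \cite{EP} did the same for minimum edge cuts between ends. Wilkes \cite{W}, building on Dunwoody and Kr\"on \cite{DK}, treated the \emph{mincuts}, that is, the smallest vertex sets which separate any ends at all. He encoded them by an invariant succulent, in which crossing cuts are collected into rings and the rings are arranged along a tree. Such theorems see very little of a graph in which one end happens to be cheap to cut off.

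For larger cuts, Dicks and Dunwoody \cite{DD} found an invariant nested family of edge cuts which generates all finite edge cuts under Boolean operations, with no bound on the number of generators needed. Carmesin, Hamann and Miraftab \cite{CHM} and Elbracht, Kneip and Teegen \cite{EKT} found invariant tree-like families containing one smallest vertex cut for each pair of ends. Clark and Whittle \cite{CW} added cyclic pieces, called flowers, to trees of tangles of a single order in finite connectivity systems, and Elm and Heine \cite{EH} began an infinite theory of flowers.

The closest work is that of Bourneuf, Carmesin, Kurkofka and Planken \cite{BCKP}. They assume that every separation of order less than $n$ has a side with at most $t$ vertices. They then obtain a cactus-decomposition which displays every separation of order $n$ up to an error of $2^{(t+n)^{O(1)}}$ vertices. They also point out that this can be applied recursively. Their main theorem does not assert invariance, and it concerns only the first order at which both sides of a separation can be big.

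In this paper we describe all finite vertex cuts of an arbitrary connected graph by one invariant structure. Sections \ref{prelim}--\ref{rings} treat a single size of cut. Their outline (a maximal nested family, one flower in each remaining part, and a covering space) is that of \cite{BCKP}. What is new there is that the whole construction is invariant, even for graphs that are not locally finite, and that the error is $O(n^{17}(t+1))$. In Section \ref{succ} we iterate the construction. The main point is that a cut of \emph{any} size interacts with only a bounded part of the result.

\medskip
Let $\Gamma$ be a connected graph, not assumed countable or locally finite. A \emph{cut} is a finite set $K$ of vertices such that $\Gamma-K$ is disconnected. A set $K$ \emph{separates} two vertices if they lie in different components of $\Gamma-K$, and two rays if their tails do. The \emph{ends} are the classes of rays that no finite set separates. We say that $K$ \emph{splits} a set $W$ if it separates two vertices of $W$. A component of $\Gamma-K$ is \emph{full} if every vertex of $K$ has a neighbour in it, and $K$ is \emph{tight} if there are at least two full components.

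A \emph{ring} consists of a finite set $U$, the \emph{centre}, and a cyclically ordered family $H_1,\ldots,H_m$ of finite sets, the \emph{half-cuts}, with the following property. Whenever $i,a,j,b$ are distinct indices in cyclic order, every path from $H_a$ to $H_b$ meets $U\cup H_i\cup H_j$. The \emph{support} of the ring is $U\cup\bigcup H_i$, and the ring \emph{displays} those sets $U\cup H_i\cup H_j$ which are tight cuts. A tight cut is its own support and displays itself.

A \emph{succulent system} is a set of tight cuts and rings, called its \emph{pieces}, such that no subset of the support of one piece splits the support of another. Thus displayed cuts can cross only inside a ring. Like \cite{EKT}, we express tree-likeness through the cuts themselves. Our main result is the following.

\begin{mainthm}
\mainstatement
\end{mainthm}

If $K$ is a mincut then $\Omega$ is the set of all ends. So (2) says that the partition of the ends by any mincut is obtained by grouping the components left by one displayed mincut. This is the description by trees and rings found in \cite{W}, given here by cuts of $\Gamma$ itself instead of an auxiliary graph. Part (2) extends it to every level of the hierarchy of ends, and part (1) covers all remaining cuts.

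In Section \ref{appl} we show that one displayed cut does not suffice in (1), even for cuts one vertex larger than the mincuts. We also show that $q(k)$ cannot be smaller than $\binom{k}{\lceil k/2\rceil}$. So $\log q(k)$ is optimal up to a factor $O(\log k)$, which we have not been able to remove.

\section{Preliminaries}\label{prelim}

Let $G$ be a connected graph with vertex set $V$. For $X\subseteq V$, let $\partial X$ be the set of vertices outside $X$ with a neighbour in $X$, and put $X^*=V\sm(X\cup\partial X)$. We say that $X$ is \emph{within $c$} of $Y$ if $|X\triangle Y|\leq c$. If both boundaries have at most $n$ vertices, $X^*$ is then within $c+2n$ of $Y^*$. Two tight cuts are \emph{nested} if neither splits the other. The first lemma is standard; see \cite{DK} and \cite[Section 2]{W}.

\begin{lemma}\label{finite}
Let $S,T$ be tight cuts.
\begin{enumerate}
\item[(a)] If $T$ splits $S$, then every full component of $G-S$ meets $T$, and so $S$ splits $T$.
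\item[(b)] Only finitely many cuts of size $n$ leave two given vertices in different full components.
\item[(c)] $S$ is nested with all but finitely many tight cuts of size $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
A full component of $G-S$ joins any two vertices of $S$, giving (a). In (b), each such cut contains a vertex of a fixed path between the two vertices; delete that vertex and use induction on $n$. If $T$ is not nested with $S$, then by (a) two vertices of $S$ lie in different full components of $G-T$. So (c) follows from (b).
\end{proof}

\begin{defn}
Let $p\geq n\geq 1$ be integers. We say $G$ is \emph{$(n,p)$-connected} if $|\partial X|<n$ implies $\min(|X|,|X^*|)\leq p/n$. A set is \emph{large} if it has more than $p$ vertices. A \emph{fragment} is a set $X$ with $|\partial X|\leq n$ and with $X,X^*$ both large. Its \emph{depth} is $\min(|X|,|X^*|)$. An \emph{$n$-cut} is the boundary of a fragment, and it has depth greater than $c$ if one such fragment does.
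\end{defn}

Until the end of Section \ref{rings} we fix an $(n,p)$-connected graph $G$ and put
\[ c_i=(1000n^2)^i\,p . \]
If $X$ is a fragment then $|\partial X|=n$, the set $X^*$ is a fragment with the same boundary, and $X^{**}=X$.

\begin{lemma}\label{basic}
Let $X$ be a fragment with boundary $S$.
\begin{enumerate}
\item[(a)] At most $p$ vertices of $X$ lie in components of $G-S$ that are not full. So $X$ contains a full component, and $S$ is tight.
\item[(b)] A tight cut is nested with $S$ if and only if it misses $X$ or $X^*$.
\item[(c)] If $T\neq S$ is an $n$-cut missing $X$, then $S\sm T$ and all the full components in $X$ lie in one component $D$ of $G-T$. Thus $|X\sm D|\leq p$, and $D$ is full if $|X|>3p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in S$, the components in $X$ not adjacent to $v$ form a set with fewer than $n$ neighbours. As $X^*$ is large, this set has at most $p/n$ vertices. Summing over $v$ gives (a). Part (b) follows from (a) and Lemma \ref{finite}(a). In (c), each full component in $X$ is adjacent to all of the non-empty set $S\sm T$. The components of $G-T$ that are not full have at most $2p$ vertices in total, by (a).
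\end{proof}

The \emph{corners} of fragments $X,Y$ are $X\cap Y$, $X\cap Y^*$, $X^*\cap Y$ and $X^*\cap Y^*$.

\begin{lemma}\label{corner}
If $X\cap Y$ and $X^*\cap Y^*$ are large, then $X\cap Y$ and $X\cup Y$ are fragments, with $(X\cap Y)^*=X^*\cup Y^*$, $(X\cup Y)^*=X^*\cap Y^*$ and
\[ \partial(X\cap Y)=(X\cap\partial Y)\cup(\partial X\cap\partial Y)\cup(\partial X\cap Y). \]
Moreover, any tight cut fails to be nested with at least as many of $\partial X,\partial Y$ as of $\partial(X\cap Y),\partial(X\cup Y)$.
\end{lemma}
\begin{proof}
The right-hand side contains $\partial(X\cap Y)$, and the corresponding set for $X^*,Y^*$ contains $\partial(X^*\cap Y^*)$. The sizes of these two sets add up to $2n$, while each boundary has at least $n$ vertices. So both inclusions are equalities, and the other formulae follow. The last statement follows from these formulae and Lemma \ref{basic}(b).
\end{proof}

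\begin{defn}
An \emph{A-cut} is an $n$-cut with at least three full components. For $s\geq 3p$, fragments $X,Y$ \emph{$s$-cross} if $\partial X\neq\partial Y$ and every corner has more than $s$ vertices. They \emph{cross} if they $3p$-cross.
\end{defn}

If all four corners are large and $\partial X=\partial Y$, then $\partial X$ is an A-cut. If $X,Y$ cross, then Lemma \ref{corner}, applied to both pairs of opposite corners, shows that the four sets
\begin{equation}\label{links}
X\cap\partial Y,\quad Y\cap\partial X,\quad X^*\cap\partial Y,\quad Y^*\cap\partial X
\end{equation}
have the same size $h\geq1$. In particular $\partial X$ and $\partial Y$ are not nested.

\begin{lemma}\label{Acut}
An A-cut of depth greater than $6p$ is nested with every $n$-cut of depth greater than $6p$. In particular, the boundary of a crossed fragment is not an A-cut.
\end{lemma}
\begin{proof}
Let $S$ be the A-cut. Group the components of $G-S$ into three sets $A_1,A_2,A_3$, each containing a full component, with $|A_1|,|A_2|>3p$. Let $Y$ be a fragment of depth greater than $6p$. Each of $A_1,A_2$ has large intersection with $Y$ or $Y^*$, and each of $Y,Y^*$ has large intersection with some $A_i$. So we can write $\{1,2,3\}=\{i,j,l\}$ with $A_i\cap Y$ and $A_j\cap Y^*$ large.

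Apply Lemma \ref{corner} to $Y$ and each of $A_i$, $A_i\cup A_l$. The two resulting boundaries have size $n$ and differ by $A_l\cap\partial Y$, which is therefore empty. So $\partial Y$ misses a full component of $G-S$.
\end{proof}

The next lemma keeps our errors linear in $p$: many small corrections to a fragment cost little more than $n$ of them.

\begin{lemma}\label{meet}
Let $s\geq p$ and let $X$ be a fragment of depth greater than $6ns$. Let $\cY$ be a set of fragments such that $|X\cap Y^*|\leq s$ and $X^*\cap Y^*$ is large for each $Y\in\cY$. Then there is a fragment $W\subseteq X$ with $|X\sm W|\leq 5ns$ such that either
\begin{enumerate}
\item[(a)] $W=X\cap\bigcap\cY$, and $\partial W$ is nested with every tight cut that is nested with $\partial X$ and with all the $\partial Y$; or
\item[(b)] $\partial W$ is an A-cut.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $Y\in\cY$ omits at most $s+n\leq 2s$ vertices of $X$. By Lemma \ref{corner} and induction, the intersection of $X$ with finitely many members of $\cY$ is a fragment, with the nesting property in (a), as long as it is large. If no such intersection omits more than $3ns$ vertices of $X$, then one of them equals $X\cap\bigcap\cY$, and (a) holds.

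Otherwise some such intersection $W$ has $3ns<|X\sm W|\leq 5ns$. Each vertex of $\partial W$ lies in $\partial X$ or in the boundary of one of the members used. Keeping at most $n$ of those members, we obtain a fragment $W'\supseteq W$ with $\partial W'\supseteq\partial W$ and $|X\sm W'|\leq 2ns$. So $\partial W'=\partial W$, and $W'\sm W$ is a large union of components of $G-\partial W$. By Lemma \ref{basic}(a) it contains a full component, as do $W$ and $W'^*$. This is (b).
\end{proof}

\begin{lemma}\label{straight}
Let $s\geq3p$, and let $\cM$ be a set of pairwise nested $n$-cuts of depth greater than $100n^2s$. Let $X$ be a fragment of depth greater than $100n^2s$ which $s$-crosses no fragment with boundary in $\cM$. Then $X$ is within $50n^2s$ of a fragment whose boundary is nested with every member of $\cM$.
\end{lemma}
\begin{proof}
For each member not nested with $\partial X$, choose a fragment $Y$ of depth greater than $100n^2s$ with that boundary, such that $|X\cap Y^*|\leq s$ or $|X^*\cap Y^*|\leq s$. Apply Lemma \ref{meet} to $X$ and the fragments of the first kind, obtaining $W$. Each remaining $Y$ has $|W^*\cap Y^*|\leq 7ns$, so we can apply Lemma \ref{meet} again, with $7ns$ for $s$, to $W^*$ and these fragments. Call the result $W'$. It is the depth of $Y$ that makes the required corners large in both steps.

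If outcome (b) occurs in either step, we are done by Lemma \ref{Acut}. Otherwise each $\partial Y$ becomes nested with the current boundary at its own step, by Lemma \ref{basic}(b), and no nestedness is ever lost. So $W'^*$ is as required.
\end{proof}

\section{Nested Cuts}

We first describe the parts into which a nested family divides $G$, and then choose the family. Let $\cM$ be a set of pairwise nested $n$-cuts of depth greater than $c_2$. Two sets \emph{touch} if they meet or are joined by an edge.

\begin{lemma}\label{chain}
Let $C_1\supsetneq C_2\supsetneq\cdots$, where $C_i$ is a full component of $G-T_i$ and $T_i\in\cM$. Then $\bigcap C_i=\emptyset$.
\end{lemma}
\begin{proof}
The $T_i$ are distinct. For $i>1$ the set $T_1\sm T_i$ lies in a full component of $G-T_i$ other than $C_i$, by Lemma \ref{basic}(c). A vertex of $\bigcap C_i$ would thus contradict Lemma \ref{finite}(b).
\end{proof}

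\begin{defn}
Choose a full component $D_T$ of $G-T$ for each $T\in\cM$, so that the $D_T$ pairwise touch and all meet one finite set. The set $Z=\bigcap_T(D_T\cup T)$ is called a \emph{block}. If $\cM$ is empty, the only block is $V$. For a member $T\subseteq Z$, let $E_T$ be the union of the full components of $G-T$ other than $D_T$.
\end{defn}

The sets $E_T$ of a block are pairwise disjoint, since their components are components of $G-Z$ with boundary $T$. Each has more than $c_2-p$ vertices.

\begin{lemma}\label{block}
\leavevmode
\begin{enumerate}
\item[(a)] Every component of $G-Z$ is a component of $G-T$, other than $D_T$, for some member $T\subseteq Z$. Also $Z$ meets every $D_T$.
\item[(b)] If $A\neq B$ are each a member or a block, then no subset of $A$ splits $B$.
\item[(c)] An $n$-cut $S\notin\cM$ of depth greater than $3p$ which is nested with all members lies in a block. If $T\in\cM$ and $C$ is a full component of $G-T$, there is a block $Z(C)\supseteq T$ with $D_T=C$.
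\end{enumerate}
\end{lemma}
\begin{proof}
(a) If a member $T$ is not contained in $Z$, then $T\not\subseteq D_{T'}\cup T'$ for some $T'$. Since $T'$ does not split $T$, the set $D_{T'}$ misses $T$. Since it touches $D_T$, we get $D_{T'}\subsetneq D_T$. By Lemma \ref{chain} this cannot be repeated forever. So $Z$ is already the intersection of the sets $D_T\cup T$ with $T\subseteq Z$, and the first statement follows. If $D_T$ missed $Z$, it would lie in a component of some $G-T'$ other than $D_{T'}$, and would not touch $D_{T'}$.

(b) It is enough to find a member $T$ and a full component $D$ of $G-T$ with $B\subseteq D\cup T$ and $A\cap D=\emptyset$. If $A$ is a member, take $T=A$ and use the definition of a block or Lemma \ref{basic}(c). If $A$ is a block and $B$ a member, take $T=B$ and $D\neq D_T$. If both are blocks, take a member at which their choices differ.

(c) Let $D_T$ be the component containing $S\sm T$, which is full by Lemma \ref{basic}(c). Each $D_T$ meets $S$, and $S\subseteq D_T\cup\partial D_T$, so these components pairwise touch. For the second statement do the same with $S=T$, choosing $C$ at $T$ itself.
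\end{proof}

\begin{prop}\label{tree}
There is an $\operatorname{Aut}(G)$-invariant set $\cN$ of pairwise nested $n$-cuts of depth greater than $c_5$ with the following properties. Call a set \emph{trivial} if it is $\emptyset$, $V$, or a fragment with boundary in $\cN$.
\begin{enumerate}
\item[(N1)] Every A-cut of depth greater than $c_5$ is in $\cN$.
\item[(N2)] No fragment with boundary in $\cN$ is $c_4$-crossed.
\item[(N3)] Every fragment that is not $c_1$-crossed is within $c_6$ of a trivial set.
\end{enumerate}
\end{prop}
\begin{proof}
By Zorn's lemma, let $\cM$ be maximal among invariant sets of pairwise nested $n$-cuts of depth greater than $c_2$. It contains all A-cuts of that depth, by Lemma \ref{Acut}. Let $Z$ be a block of $\cM$ and $\Lambda$ its stabilizer. Maximality and Lemma \ref{block}(b) give:
\begin{itemize}
\item[($\dagger$)] an $n$-cut in $Z$ of depth greater than $c_2$ which is nested with all its $\Lambda$-translates belongs to $\cM$.
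\end{itemize}

\emph{Step 1: no fragment $Y$ with $\partial Y\subseteq Z$ has $Y\cap Z$ and $Y^*\cap Z$ both infinite.} We use the counting argument of \cite{DK}. Suppose the set $\mathcal F$ of such fragments is non-empty. Let $\nu(Y)$ be the number of boundaries of members of $\mathcal F$ not nested with $\partial Y$; it is finite by Lemma \ref{finite}(c).

Suppose $Y,Y'\in\mathcal F$ both minimize $\nu$ and have boundaries that are not nested. After replacing $Y'$ by $Y'^*$ if necessary, $Y\cap Y'$ and $Y^*\cap Y'^*$ both meet $Z$ in infinite sets. By Lemma \ref{corner}, $Y\cap Y'$ and $Y\cup Y'$ lie in $\mathcal F$, and
\[ \nu(Y\cap Y')+\nu(Y\cup Y')<\nu(Y)+\nu(Y'). \]
The inequality is strict because $\partial Y$ is counted on the right only. This contradicts minimality. So by ($\dagger$) the boundary of a minimizer lies in $\cM$, which is impossible as it splits $Z$.

\emph{Step 2: let $X$ be a fragment of depth greater than $c_3$ which is not $c_1$-crossed and whose boundary is not an A-cut. Then $X$ is within $c_3$ of a fragment with boundary in $\cM$.} Note that
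\begin{equation}\label{small}
\text{$X$ and any other fragment have a corner of size at most $c_1$.}
\end{equation}
By Lemma \ref{straight}, $X$ is within $c_2/20$ of a fragment $X_1$ whose boundary is nested with all of $\cM$. We may assume $\partial X_1\notin\cM$, so $\partial X_1$ lies in a block $Z$. Put $s=c_2/10$. Then $X_1$ and any fragment have a corner of size at most $s$.

Define a $\Lambda$-invariant weight $\mu$ by giving each set $E_T$ total weight $s+n+1$ and each other vertex weight $1$. By Lemma \ref{basic}(c), each $E_T$ lies wholly in $X_1$ or in $X_1^*$, and likewise for the $\Lambda$-translates of $X_1$. The components of $G-Z$ with any given boundary have finite total weight, by Lemmas \ref{block}(a) and \ref{basic}(a). So by Step 1 one of $X_1,X_1^*$ has finite weight. Exchanging them if necessary, we assume $\mu(X_1)$ is finite and at most $\mu(X_1^*)$.

Let $Y$ be a $\Lambda$-translate of $X_1$, and consider a corner of size at most $s$. It contains no $E_T$, so it has weight at most $s$. Unless this corner is $X_1\cap Y$, the relations $\mu(Y)=\mu(X_1)\leq\mu(X_1^*)$ show that the opposite corner has weight at most $s+n$. That corner then contains no $E_T$ either, so it has at most $s+n$ vertices. Thus
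\[ \text{either}\quad |X_1\cap Y^*|,\ |X_1^*\cap Y|\leq s+n\quad\text{or}\quad |X_1\cap Y|\leq s+n. \]
In the first case write $X_1\sim Y$. Since $X_1$ has far more than $s+n$ vertices, $\sim$ is an invariant equivalence relation on the $\Lambda$-orbit of $X_1$.

Apply Lemma \ref{meet}, with $c_2$ for $s$, to $X_1$ and
\[ \cY=\{Y:Y\sim X_1\}\cup\{Y^*:Y\not\sim X_1\}. \]
We obtain a fragment $W$ of depth greater than $c_2$. In outcome (b), $\partial W\in\cM$. In outcome (a), $\partial W\subseteq Z$, and $W$ depends only on the class of $X_1$. If $g\in\Lambda$ moves this class, then $gW\subseteq gX_1$ and $W\subseteq(gX_1)^*$, so $\partial(gW)$ misses $W$. Hence $\partial W\in\cM$ by ($\dagger$). In both cases $X$ is within $c_3$ of $W$ or $W^*$.

\emph{Step 3.} Let $\cN$ consist of the members of $\cM$ of depth greater than $c_5$ which bound no $c_4$-crossed fragment. Then (N2) holds, and (N1) follows from Lemma \ref{Acut}.

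For (N3) we may assume that $X$ has depth greater than $2c_5$ and that $\partial X$ is not an A-cut. By Step 2, $X$ is within $c_3$ of a fragment $Y$ with $\partial Y\in\cM$, and $Y$ has depth greater than $c_5$. Suppose some fragment $Y'$ with boundary $\partial Y$ is $c_4$-crossed by $Y''$. Then $\partial Y$ has just two full components, by Lemma \ref{Acut}, so $Y$ is within $2p$ of $Y'$ or $Y'^*$. All corners of $X,Y''$ then have more than $c_1$ vertices, contrary to \eqref{small}. So $\partial Y\in\cN$.
\end{proof}

From now on, members and blocks are those of $\cN$.

\section{Crossing Cuts and Half-Cuts}

We now turn to the fragments that $\cN$ fails to approximate, and show that they lie around a circle.

\begin{defn}
A \emph{flower} is a partition of $V$ into a \emph{centre} $U$, \emph{half-cuts} $H_i$ and \emph{petals} $P_i$, for $i\in\mathbb Z_m$ with $m\geq4$, such that:
\begin{itemize}
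\item $|H_i|=h\geq1$, $|U|+2h=n$ and $|P_i|>3p$;
\item every edge of $G-U$ lies in a \emph{sector} $H_i\cup P_i\cup H_{i+1}$.
\end{itemize}
For $i\neq j$, the set $P_i\cup H_{i+1}\cup\cdots\cup P_{j-1}$ is an \emph{interval}. It is a fragment with boundary $U\cup H_i\cup H_j$. The \emph{winding number} of a closed walk in $G-U$ is the net number of times it goes round the cycle of sectors.
\end{defn}

If $X,Y$ cross, then their corners and the sets \eqref{links} form a flower with centre $\partial X\cap\partial Y$. The next lemma is our version of \cite[Lemma 3.5]{W}.

\begin{lemma}\label{unique}
Let $X$ be an interval of two flowers, containing at least two petals of each. Then the flowers have the same centre, the same two half-cuts in $\partial X$, and the same winding number up to a global sign.
\end{lemma}
\begin{proof}
A half-cut $H\subseteq X$ of the first flower divides $X$ into intervals $Y_1,Y_2$. Write $\partial Y_i=U\cup H\cup L_i$, so that $\partial X=U\cup L_1\cup L_2$. Use primes for the second flower. Each $Y_i$ has large intersection with some $Y_j'$ and conversely. So after relabelling, $Y_1\cap Y_1'$ and $Y_2\cap Y_2'$ are large, and each has at least $n$ neighbours.

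Inside $X$, the sizes of these two boundaries add up to at most $h+h'$. Outside $X$, the $i$th boundary lies in $(U\cup L_i)\cap(U'\cup L_i')$, an intersection of sets of sizes $n-h$ and $n-h'$. Hence
\[ 2n\leq h+h'+2\bigl(n-\max(h,h')\bigr). \]
Equality must hold throughout, so $U\cup L_i=U'\cup L_i'$ for $i=1,2$. Thus $U=U'$ and $L_i=L_i'$. In either flower, the winding number counts with signs the steps of a walk between $L_1$ and $X$.
\end{proof}

If $X$ is crossed, then $X$ and $X^*$ both contain two petals of the resulting flower. So $X$ has a well-defined centre and, up to sign, winding number. It shares them with every flower of which it is an interval, and with every fragment that crosses it.

\begin{defn}
A fragment $X$ is \emph{far} if neither $X$ nor $X^*$ is within $c_7$ of a trivial set. A \emph{ring block} is a block containing the boundary of a far fragment.
\end{defn}

\begin{lemma}\label{flower}
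Let $Z$ be a ring block. There is a flower in which every petal has more than $c_1$ vertices and is within $c_6$ of a trivial set missing $Z$. In particular $Z$ is finite. Every far fragment with boundary in $Z$ is crossed, and has the same centre and winding number as this flower.
\end{lemma}
\begin{proof}
We first note that if $X$ is far, $\partial X\subseteq Z$, and $Y$ is a trivial set missing $Z$, then
\begin{equation}\label{out}
|X\sm Y|>2c_6 .
\end{equation}
Indeed, by Lemma \ref{basic}(c), all but $p$ vertices of $Y$ lie in $X$, or all but $p$ lie in $X^*$. If \eqref{out} failed, $X$ would be within $2c_6+p$ of $Y$ or of $\emptyset$.

Fix such an $X$. By (N3) it is $c_1$-crossed, so it is an interval of a flower whose petals have more than $c_1$ vertices. Suppose a petal $P_i$ is $c_1$-crossed by some $Y$. Lemma \ref{unique}, applied to $P_i^*$, shows that $\partial P_i\cap Y$ and $\partial P_i\cap Y^*$ are $H_i$ and $H_{i+1}$ in some order. So we can refine the flower, dividing $P_i$ into the petals $P_i\cap Y$, $P_i\cap Y^*$ and the half-cut $P_i\cap\partial Y$.

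Each refinement creates a new interval whose boundary meets both $X$ and $X^*$. By Lemma \ref{finite}(c) the process stops. Then by (N3) each petal $P_i$ is within $c_6$ of a trivial set $Y$, and $Z$ misses $Y$ or $Y^*$. Say $P_i\subseteq X$; the case $P_i\subseteq X^*$ is the same. Then $|X^*\sm Y^*|\leq c_6+2n$, so by \eqref{out} $Z$ does not miss $Y^*$. Hence it misses $Y$.

Now let $X'$ be any far fragment with boundary in $Z$. It remains to show that $X'$ crosses an interval. Put $B_i=H_i\cup P_i$. By \eqref{out}, each of $X',X'^*$ has more than $c_1$ vertices outside any one set $B_i\cup U$. Call $i$ \emph{red} if $|B_i\cap X'|>4p$ and \emph{blue} if $|B_i\cap X'^*|>4p$. Every index has at least one colour. We claim that $\mathbb Z_m$ can be divided into two arcs, over each of which the $B_i$ contain more than $4p$ vertices of $X'$ and more than $4p$ of $X'^*$.

If there are two red indices and two blue indices, choose arcs separating both pairs; this is possible for any two pairs of points on a circle. Otherwise, by symmetry, there is $i_0$ such that no other index is red. The other indices are all blue. Each contributes at most $4p$ vertices of $X'$, and together they contribute more than $c_1$. So they can be divided into two consecutive runs, each contributing more than $4p$. Add $i_0$ to one of these runs. This proves the claim.

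The interval $I$ corresponding to one of the arcs has all four corners with $X'$ of size greater than $3p$. By (N1), $\partial X'$ is not an A-cut, so $\partial I\neq\partial X'$. Thus $X'$ crosses $I$.
\end{proof}

\section{Rings}\label{rings}

The flower of Lemma \ref{flower} involved choices, but its centre and winding number did not. To obtain an invariant ring we unroll the flower and apply Proposition \ref{tree} a second time. Covers are used for similar purposes in \cite{DM,BCKP}. A vertex is \emph{simplicial} if its neighbours are pairwise adjacent; such a vertex lies in no tight cut.

\begin{prop}\label{ring}
For each ring block $Z$ there is a ring $R_Z$, invariant under the stabilizer of $Z$, whose support lies in $Z$ and contains no simplicial vertex. Every far fragment with boundary in $Z$ is within $4c_7$ of $\emptyset$, of $V$, or of a fragment whose boundary is displayed by $R_Z$.
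\end{prop}
\begin{proof}
Take the flower of Lemma \ref{flower}; its centre $U$ lies in $Z$. Every petal contains a full component, so all the half-cuts lie in one component $G_0$ of $G-U$. The other components have at most $p$ vertices in total, and we discard them from the petals.

Let $\pi:\tilde G\to G_0$ be the infinite cyclic cover defined by the winding number. It is a two-way infinite chain of connected sectors $\tilde H_i\cup\tilde P_i\cup\tilde H_{i+1}$. By Lemma \ref{flower}, automorphisms stabilizing $Z$ preserve $U$, $G_0$ and the winding number up to sign. So they lift to $\tilde G$.

Each sector contains $h$ disjoint paths from $H_i$ to $H_{i+1}$. Otherwise, by Menger's theorem, a set $S$ with $|S|<h$ would divide $P_i\sm S$ into two sets with boundaries in $U\cup H_i\cup S$ and $U\cup H_{i+1}\cup S$. One of these sets would be large with fewer than $n$ neighbours, which is impossible. The paths join up to form $h$ disjoint double rays in $\tilde G$, which we call \emph{tracks}. Each track meets each $\tilde H_i$ once.

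\emph{Claim. Let $W$ be a set of vertices of $\tilde G$ with $|\partial W|\leq h$. Either one of $W,W^*$ has at most $2np$ vertices, or $\partial W$ separates the far left of the chain from the far right and consists of one vertex from each track.}

At most $2h$ sectors meet $\partial W$, and every other sector lies in $W$ or $W^*$. If the far left and far right lie on different sides, every track meets $\partial W$, and we have the second alternative. So suppose, exchanging $W$ and $W^*$ if necessary, that $W$ misses both. A track that meets $W$ then meets $\partial W$ twice. So $W$ contains no $\tilde H_i$, and hence it meets only sectors that meet $\partial W$.

Consider one such sector. The neighbours of $W\cap\tilde P_i$ lie in the sector, and belong either to $\partial W$ or to $W\cap(\tilde H_i\cup\tilde H_{i+1})$. Following the tracks away from the sector, those of the second kind lead to distinct vertices of $\partial W$ outside it. So $W\cap\tilde P_i$ has at most $h$ neighbours, and its image in $G$ has at most $|U|+h<n$. Therefore $|W\cap\tilde P_i|\leq p$, and $|W|\leq 2h(p+2h)\leq 2np$. This proves the claim.

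Form $\tilde G^+$ from $\tilde G$ by making $C\cup\partial C$ complete for every component $C$ of $\tilde G-\pi^{-1}(Z)$. This does not change the boundary of any set whose boundary lies over $Z$. By the claim, $\tilde G^+$ is $(h,2n^2p)$-connected, and each of its fragments contains exactly one of the far left and the far right. No two of its fragments cross, since their four corners would be disjoint fragments.

Apply Proposition \ref{tree} to $\tilde G^+$. We obtain an invariant set $\tilde{\cN}$ of nested $h$-cuts such that every fragment of $\tilde G^+$ is within $c_7$ of a fragment with boundary in $\tilde{\cN}$. These cuts lie over $Z$, as all other vertices are simplicial in $\tilde G^+$. They also avoid the lifts of any simplicial vertex $v\in Z$ of $G$. Indeed, triangles have winding number zero, and $v$ lies in no member of $\cN$, so it has no neighbour outside $Z$; thus its lifts are simplicial in $\tilde G^+$.

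Each member of $\tilde{\cN}$ has one vertex on each track. Of two nested members, one lies weakly to the left of the other on every track. So $\tilde{\cN}$ is a chain $(S_j)_{j\in\mathbb Z}$, and a generator of the deck group shifts the indices by some $r\geq1$. Let $R_Z$ have centre $U$ and half-cuts $\pi(S_j)$ for $j\in\mathbb Z_r$. Lifted automorphisms preserve or reverse the chain, so $R_Z$ is invariant.

To see that $R_Z$ is a ring, let $i<a<j<b<i+r$. Suppose a path from $\pi(S_a)$ to $\pi(S_b)$ avoids $U\cup\pi(S_i)\cup\pi(S_j)$, and lift it to start in $S_a$. The lift starts on a track strictly between $S_i$ and $S_j$. It ends in some $S_{b+lr}$, hence on a track and not strictly between them. So it meets $S_i$ or $S_j$, a contradiction.

Finally let $X$ be far with $\partial X\subseteq Z$. By Lemma \ref{flower}, we obtain the same cover by unrolling a flower of which $X$ is an interval. So $X\cap G_0$ is the image of $A_1^*\cap A_2$, where $A_1,A_2$ are the sets of vertices to the left of suitable lifts of the two half-cuts in $\partial X$. These sets are fragments of $\tilde G^+$. Replace them by fragments $A_1',A_2'$ within $c_7$ of them, with boundaries $S_i,S_j$. Then $W=\pi(A_1'^*\cap A_2')$ is within $3c_7$ of $X$, and
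\[ \partial W\subseteq U\cup\pi(S_i)\cup\pi(S_j). \]
The right-hand side has at most $n$ vertices. So either $W$ is a fragment with exactly this boundary, or it is within $p+n$ of $\emptyset$ or $V$.
\end{proof}

We choose $R_Z$ for one ring block in each orbit and transport it to the others.

\begin{thm}\label{level}
The members of $\cN$ and the rings $R_Z$ form an $\operatorname{Aut}(G)$-invariant succulent system in the $(n,p)$-connected graph $G$. Every fragment is within $c_8=(1000n^2)^8p$ of $\emptyset$, of $V$, or of a fragment whose boundary is displayed.
\end{thm}
\begin{proof}
The first statement follows from Lemma \ref{block}(b). For the second we may assume that the fragment has depth greater than $c_5$. By (N2) and Lemma \ref{straight}, it is within $c_5$ of a fragment $X$ whose boundary is nested with all of $\cN$. If $X$ is not far, we are done. If it is far, then $\partial X$ lies in a ring block by Lemma \ref{block}(c), and Proposition \ref{ring} applies.
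\end{proof}

\section{Succulents}\label{succ}

We have dealt with one size of cut. Ring blocks need no further division, and in every other block we shall move on to the next size.

\begin{defn}
The \emph{torso} $G_Z$ of a block $Z$ is obtained from $G[Z]$ as follows. For each set $A$ which is the boundary of a component of $G-Z$, add one new vertex $v_A$ and make $A\cup\{v_A\}$ complete. Let $\phi:V\to V(G_Z)$ fix $Z$ and send each component $C$ of $G-Z$ to $v_{\partial C}$.
\end{defn}

The new vertices are simplicial, and simplicial vertices of $G$ in $Z$ remain so. Let $L\subseteq Z$. Then $L$ separates two vertices of $Z$ in $G_Z$ if and only if it does so in $G$. If it separates $\phi(x)$ from $\phi(y)$, then it separates $x$ from $y$. Tight cuts of $G_Z$ are tight cuts of $G$, and rings of $G_Z$ supported in $Z$ are rings of $G$.

\begin{lemma}\label{torso}
If $Z$ is not a ring block, then $G_Z$ is $(n+1,c_8)$-connected.
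\end{lemma}
\begin{proof}
Suppose $X\subseteq V(G_Z)$ has $|\partial X|\leq n$ and $|X|,|X^*|>2c_7$. Moving any new vertices of $\partial X$ into $X$, we may assume $\partial X\subseteq Z$. Then $\phi^{-1}(X)$ is a fragment of $G$ with boundary in $Z$, so it is not far. Hence $\phi^{-1}(X)$ or $\phi^{-1}(X^*)$ is within $c_7+4n$ of a trivial set $Y$ that misses $Z$.

If $Y\neq\emptyset$, then the full components in $Y$ have a single image under $\phi$. For either $\partial Y\subseteq Z$ and they all map to $v_{\partial Y}$, or they are all adjacent to a vertex of $\partial Y\sm Z$. So $|\phi(Y)|\leq p+1$, and $X$ or $X^*$ has at most $c_7+4n+p+1$ vertices. This is a contradiction.
\end{proof}

\begin{lemma}\label{project}
Let $Z$ be a block such that $D_T$ is large for every member $T\subseteq Z$, and let $K\subseteq V$ be finite. There is a set $K_Z$ with $K\cap Z\subseteq K_Z\subseteq Z$ and $|K_Z|\leq|K|$, such that any two vertices of $Z\sm K_Z$ separated by $K$ in $G$ are separated by $K_Z$ in $G_Z$.
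\end{lemma}
\begin{proof}
For each member $T\subseteq Z$ we find $J_T\subseteq T$ such that $|J_T|\leq|K\cap E_T|$ and $T\sm(K\cup J_T)$ lies in one component of $G-K$. Then $K_Z=(K\cap Z)\cup\bigcup J_T$ works, because the $E_T$ are disjoint and every edge added between vertices of $Z$ lies inside such a $T$.

If $|K\cap(E_T\cup T)|\geq n$, take $J_T=T\sm K$. Otherwise the components of $G-K$ contained in $E_T$ have at most $p$ vertices in total, since $D_T$ is large. At most $n$ other components meet $E_T$, as each of them meets $T$. Since $|E_T|>n+p+np$, one of them, say $Q$, has large intersection with $E_T$. Hence
\[ n\leq|\partial(Q\cap E_T)|\leq|K\cap E_T|+|K\cap T|+|Q\cap T|, \]
and we take $J_T=T\sm(K\cup Q)$.
\end{proof}

We now construct the system. Put $p_1=1$ and $p_{n+1}=(1000n^2)^8p_n$. The only graph of \emph{level} $1$ is $\Gamma$, which is $(1,1)$-connected. To each graph of level $n$ we apply Theorem \ref{level} with $p=p_n$. The torsos of its blocks, other than the ring blocks, are the graphs of level $n+1$. They are $(n+1,p_{n+1})$-connected by Lemma \ref{torso}. The group $\operatorname{Aut}(\Gamma)$ permutes the graphs of each level by isomorphisms, and we make our choices for one graph in each orbit and transport them.

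Let $\cS(G)$ consist of the pieces found in $G$ and in all its iterated torsos. No support contains a simplicial vertex of the graph in which it was found, so all supports consist of vertices of $G$. By Lemma \ref{block}(b) and the remarks on torsos, $\cS(G)$ is a succulent system in $G$. The system $\cS=\cS(\Gamma)$ is invariant by construction.

\begin{defn}
Fix $k\geq1$. Let $G$ be a graph of some level, and let $K$ be a set of at most $k$ of its vertices. A \emph{resolution} of $K$ on a set $W$ consists of:
\begin{itemize}
\item a list $\cL$ of cuts of size at most $k$ displayed by $\cS(G)$;
\item a set $F$ of \emph{exceptional} vertices, containing $K$ and every listed cut.
\end{itemize}
We require that any two vertices of $W\sm F$ separated by $K$ are separated by a listed cut. The \emph{cost} is $|F|+|\cL|$. Let $b_n$ be the least bound such that, in every graph $G$ of level $n$, every such $K$ has a resolution on $V(G)$ of cost at most $b_n$.
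\end{defn}

We have $b_{k+1}\leq k+3p_{k+1}$, using the empty list. Indeed, at level $k+1$ the components of $G-K$ cannot be divided into two groups with more than $p_{k+1}$ vertices each. So all but one of them have at most $3p_{k+1}$ vertices in total.

In the next two statements $G$ has level $n\leq k$, and the implied constants are absolute. Note that $p_{k+1}$ is at least $c_8$ and at least $2^k$.

\begin{lemma}\label{local}
Let $Z$ be a block of $G$, and let $Z^K$ be obtained from $V$ by removing the components of $G-Z$ that meet $K$. Then $K$ has a resolution on $Z^K$ of cost $O(k)(b_{n+1}+p_{k+1})$.
\end{lemma}
\begin{proof}
Throughout, $x,y\in Z^K$ are non-exceptional vertices separated by $K$.

\emph{Suppose $Z$ is a ring block}, and take the flower of Lemma \ref{flower}. Mark each half-cut $H_i$ for which $K$ meets $P_{i-1}\cup H_i\cup P_i$, and mark any two half-cuts in addition. The marked half-cuts divide the flower into at most $2k+2$ intervals $I$. Each of these is a single petal or misses $K$.

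For a single petal, let $I'$ be the trivial set given by Lemma \ref{flower}. For any other $I$, let $I'$ be the approximation given by Theorem \ref{level}. List $\partial I'$ whenever $I'$ is a fragment. Declare exceptional the set $U$, the marked half-cuts, the sets $I\triangle I'$, and the components of $G-\partial I$ in $I$ that are not full.

If $x\in I$ and $y\notin I$, then $\partial I'$ separates $x$ from $y$. Suppose both lie in $I$. If $I$ is a single petal, they lie in $I'$, which misses $Z$. The component of $G-\partial I'$ containing $x$ then lies in a component of $G-Z$, so it misses $K$ and does not contain $y$. If $I$ has several petals, then it contains only one full component. For each full component meets a half-cut inside $I$, and these half-cuts are joined to each other within $I$. As $I$ misses $K$, this case cannot occur.

\emph{Suppose $D_T$ is not large for some member $T\subseteq Z$.} By Lemma \ref{basic}(c), $T$ is the only member in $Z$, so $Z=D_T\cup T$. List $T$ and declare $Z$ exceptional.

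\emph{In the remaining case}, take $K_Z$ from Lemma \ref{project} and a resolution $(\cL',F')$ of $K_Z$ on $V(G_Z)$ of cost at most $b_{n+1}$. Add to $F'$ the at most $2^k$ new vertices $v_A$ with $A\subseteq K_Z$. List the cuts in $\cL'$, and for each $v_A\in F'$ list a member $T$ with $A\subseteq T\subseteq Z$. Declare $F'\cap Z$ exceptional.

If $\phi(x)\in F'$, then $x$ lies in a component $C$ of $G-Z$ which is also a component of $G-T$ for a listed $T$. Since $C$ misses $K$, it does not contain $y$, and $T$ separates $x$ from $y$. So assume $\phi(x),\phi(y)\notin F'$. Let $x'=x$ if $x\in Z$, and otherwise let $x'$ be a vertex of $\partial C\sm K_Z$, where $C$ is the component of $G-Z$ containing $x$. Define $y'$ similarly. Then $K$ separates $x'$ from $y'$. So $K_Z$ separates them in $G_Z$, and hence separates $\phi(x)$ from $\phi(y)$. Some cut in $\cL'$ does the same, and it separates $x$ from $y$ in $G$.
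\end{proof}

It remains to see that only a bounded number of blocks matter. The danger is that $K$ may split every member of a long chain, by running between two parallel strands of the graph. This is what (N2) prevents.

\begin{prop}\label{global}
For $n\leq k$ we have $b_n\leq O(k^3)(b_{n+1}+p_{k+1})$.
\end{prop}
\begin{proof}
If $\cN$ is empty this is Lemma \ref{local}. Otherwise fix $T_0\in\cN$. If $C$ is a full component left by a member, call the components of $G-Z(C)$ inside $C$ its \emph{children}. By Lemma \ref{block}(a), each child is a proper subset of $C$, and either is again a full component left by a member or has at most $p$ vertices. Start from the full components of $G-T_0$ and pass repeatedly to full children. Call the components so obtained \emph{active} if they meet $K$. Each has at most $k$ active children, so by Lemma \ref{chain} they form a finite forest.

Call an active $C$ \emph{plain} if it has an active child $C'$ with $K\cap C'=K\cap C$ and $K\cap\partial C'=K\cap\partial C$. The sets $K\cap C$ form a laminar family, so they take fewer than $2k$ values. The components with a given value form a chain, along which $K\cap\partial C$ decreases. So at most $2k(n+1)$ active components are not plain. The forest thus divides into at most this many maximal \emph{runs} $C_0\supset C_1\supset\cdots\supset C_m$, in which $C_0,\ldots,C_{m-1}$ are plain and $C_m$ is not. In each run we call $C_0$, $C_{m-1}$ and $C_m$ \emph{special}.

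Consider a run with $m\geq3$. Write $T_i=\partial C_i$ and $M(i,j)=C_i\sm(C_j\cup T_j)$, and put $e=m-1$. The only vertices of $K$ in $M(1,e)\cup T_1\cup T_e$ are those of $K\cap T_1=K\cap T_e$. So a component of $G-K$ inside $M(1,e)$ would be a component of $G-T_1$, which is impossible. Hence every component of $G-K$ that meets $M(1,e)$ also meets $T_1\cup T_e$, and there are at most $2n$ of them.

\emph{Claim. If $1<j<e$, there are no distinct components $Q,Q'$ of $G-K$ with $|Q\cap M(1,j)|>c_4$ and $|Q'\cap M(j,e)|>c_4$.}

Suppose there are, and put $Y=C_e\cup(C_1\cap Q)$ and $Y'=C_e\cup(C_1\sm Q)$. By the description of $K$ just given,
\[ \partial Y\subseteq(T_1\cap Q)\cup(T_e\sm Q),\qquad \partial Y'\subseteq(T_1\sm Q)\cup(T_e\cap Q). \]
So $|\partial Y|+|\partial Y'|\leq 2n$. Both $Y$ and $Y'$ lie between $C_e$ and $C_1$. By Lemma \ref{basic}(c), applied to $T_m$ and $T_0$, each of $C_e$ and $C_1^*$ has more than $c_5-p$ vertices. So both boundaries have size $n$, and $Y$ is a fragment. The four corners of $C_j,Y$ contain $C_e$, $C_1^*$, $Q\cap M(1,j)$ and $Q'\cap M(j,e)$ respectively. Also $\partial Y\neq T_j$, since the connected set $C_j$ meets both $Y$ and $Y^*$. So $C_j$ is $c_4$-crossed, contrary to (N2). This proves the claim.

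Let $i\in\{1,\ldots,e\}$ be greatest such that no component of $G-K$ has more than $c_4$ vertices in $M(1,i)$. Call $C_i$ special too, and declare $M(1,i)$ exceptional. If $i+1<e$, then by the claim all but one of the components of $G-K$ have at most $c_4$ vertices in $M(i+1,e)$. Declare those vertices exceptional. We have added at most $4nc_4$ vertices for this run, and $K$ now separates no two non-exceptional vertices of $M(1,i)$, nor of $M(i+1,e)$.

There are $O(k^2)$ special components. List $T_0$, and declare exceptional the components of $G-T_0$ that are not full. For each special $C$, include the resolution of Lemma \ref{local} for $Z(C)$. List also the boundaries of $C$ and of its active children, and declare exceptional its other children that meet $K$. The total cost is as stated.

Suppose non-exceptional vertices $x,y$ are separated by $K$ but by no listed cut. They lie in one full component of $G-T_0$, which is active and special. Among the special components and their active children, let $C$ be the smallest containing both $x$ and $y$.

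If $C$ is special, then neither vertex lies in a child of $C$ that meets $K$. So $x,y\in Z(C)^K$, contrary to Lemma \ref{local}. If $C$ is not special, it is the term $C_1$ or $C_{i+1}$ of a run. Neither vertex lies in the next special component of the run or in its boundary. So both lie in $M(1,i)$ or both lie in $M(i+1,e)$, which is again a contradiction.
\end{proof}

\begin{thm}\label{main}
\mainstatement
\end{thm}
\begin{proof}
We have already seen (3). Since $p_{k+1}\leq(1000k^2)^{8k}$, the bound on $b_{k+1}$ and Proposition \ref{global} give $b_1\leq(2k)^{\alpha k}$ for an absolute constant $\alpha$. This is (1) for vertices. It follows for ends, because every ray has a tail avoiding the finite exceptional set.

For (2), put $k=|K|$ and choose a ray from each end in $\Omega$. We show by induction that for each $n\leq k$ there is a graph $G$ of level $n$ such that:
\begin{itemize}
\item the vertices that each chosen ray has in $G$ form a ray of $G$, its \emph{trace};
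\item no two traces are separated in $G$ by fewer than $k$ vertices;
\item some set $K_n$ of at most $k$ vertices of $G$ separates the traces of every pair of rays that $K$ separates.
\end{itemize}
For $n=1$ take $\Gamma$ and $K$. Suppose this holds for some $n<k$. For each $T\in\cN$, all the traces have tails in one component $D_T$ of $G-T$. This component is infinite, hence full. The $D_T$ pairwise meet, and each meets $K_n$ because $K_n$ separates two traces. So they define a block $Z$.

By Lemma \ref{block}(a), no trace has a tail outside $Z$. So $Z$ is infinite, and is not a ring block by Lemma \ref{flower}. Consecutive visits of a trace to $Z$ are adjacent in $G_Z$, so we obtain traces in $G_Z$. If a set separates two of these, then its intersection with $Z$ separates the corresponding traces in $G$. Lemma \ref{project} provides $K_{n+1}$, completing the induction.

At level $k$, the set $K_k$ is a $k$-cut of infinite depth. If it is an A-cut, it is displayed by (N1). Otherwise every trace has a tail in one of its two full components. By Theorem \ref{level}, either of these differs in finitely many vertices from a fragment with displayed boundary. That boundary has size $k$ and separates every pair of traces that $K_k$ separates. So it separates the corresponding ends of $\Gamma$.
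\end{proof}

\section{Applications}\label{appl}

The statement about vertices in Theorem \ref{main}(1) needs no ends, so it describes the cuts of every size in a finite graph as well. Under the hypothesis of \cite{BCKP} a single level suffices. We obtain the following invariant counterpart of their main theorem, stated for succulent systems in place of cactus-decompositions.

\begin{cor}
Let $G$ be a connected graph, finite or infinite, in which every separation $(A,B)$ of order less than $n$ has $\min(|A\sm B|,|B\sm A|)\leq t$. Then $G$ has an $\operatorname{Aut}(G)$-invariant succulent system with the following property. For every separation $(A,B)$ of order at most $n$, the set $A\sm B$ is within $O(n^{17}(t+1))$ of $\emptyset$, of $V(G)$, or of a union of components left by a displayed cut of size $n$.
\end{cor}
\begin{proof}
The graph is $(n,p)$-connected for $p=n(t+1)$. The set $A\sm B$ is a fragment or is within $p+n$ of $\emptyset$ or $V(G)$. Apply Theorem \ref{level}.
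\end{proof}

We finish by showing that the form of Theorem \ref{main} is forced. First, the number of displayed cuts in (1) must grow exponentially, even if invariance is abandoned.

\begin{prop}
For $1\leq j\leq k$ there is a graph with mincuts of size $j$, and a set $K$ of $k$ vertices, such that at least $\binom kj$ tight cuts are needed to separate all pairs of ends that $K$ separates.
\end{prop}
\begin{proof}
Take a complete graph $Q$ on $2k$ vertices. For each $j$-element set $A\subseteq Q$, add an infinite complete graph $R_A$ and join all its vertices to all of $A$. The ends correspond to the sets $A$.

A tight cut $S$ has a full component missing $Q$, and this must be $R_A\sm S$ for some $A$. So $A\subseteq S\subseteq A\cup R_A$. A second full component has no neighbour in $R_A$, so $S=A$. Thus every tight cut separates just one end from the others.

A set $K\subseteq Q$ of size $k$ separates each of the $\binom kj$ ends with $A\subseteq K$ from each of the $\binom kj$ ends with $A\subseteq Q\sm K$. To separate all these pairs by tight cuts, we must cut off every end of the first kind or every end of the second kind.
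\end{proof}

Taking $j=k-1$ shows that a description by single displayed cuts already fails one step above the mincuts. Taking $j=\lceil k/2\rceil$ shows that $q(k)\geq 2^k/(k+1)$. Second, rings are needed even among cuts that are not smallest for any pair of ends.

\begin{example}
Attach a ray to each vertex of a cycle of length $2m$. Any two ends are separated by a single vertex. The tight cuts of size $2$ are the non-adjacent pairs on the cycle, and each is split by its image under a rotation through one step. So an invariant system without rings displays none of them. It then needs at least $m-1$ single vertices to do the work of an antipodal pair, and no bound of the kind in Theorem \ref{main}(1) can hold.
\end{example}

We do not know whether Theorem \ref{main} holds with $q(k)=2^{O(k)}$.

\end{document}
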